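\documentclass[a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{bbm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbbm{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title{A short construction of states with finite localization sets for gradient models on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strongly coupled gradient models on regular trees with spins in a countable Abelian group. By a theorem of Abbondandolo, Henning, K\"ulske and Majer, such a model has a homogeneous Markov-chain Gibbs measure concentrated on any prescribed finite set $A$ of spin values, once the coupling passes a threshold determined by $|A|$ and the order of the tree. We give a short proof of this theorem, with the same threshold and the same constants. We write the boundary law equation as the fixed point equation of one explicit map, and a single application of Young's inequality shows that this map preserves a compact convex set. No contraction estimate is needed.
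\end{abstract}
\textbf{MSC2020 subject classifications:} 82B26 (primary); 60K35, 47H10 (secondary)

\tableofcontents

\section{Introduction}

\subsubsection*{Localized states of gradient models on trees}

A gradient model on the Cayley tree of order $d$ has spins in a countable Abelian group $S$, and gives the weight $Q(i-j)$ to an edge whose endpoints carry the spins $i$ and $j$. Examples are the SOS model, with $S=\Z$ and $Q(i)=e^{-\beta|i|}$, and clock models on finite cyclic groups. By the work of Zachary \cite{Z83}, the homogeneous Markov-chain Gibbs measures of the model correspond to the positive solutions $x\in\ell^{d+1}(S)$ of the boundary law equation
\begin{equation}\label{bl}
x=Q*x^d .
\end{equation}
For $Q=\one_{\{0\}}$, which represents zero temperature, the indicator function of any finite set $A\subset S$ solves \eqref{bl}. One would like to know how far $Q$ may move from $\one_{\{0\}}$ while a solution concentrated on $A$ survives.

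Henning and K\"ulske \cite{HK21} treated singletons $A$ by a contraction argument in $\ell^p$ spaces. Arbitrary finite sets are the subject of the main theorem of Abbondandolo, Henning, K\"ulske and Majer \cite[Theorem 3.1]{AHKM}, restated below as Theorem \ref{main}. This theorem is the starting point of the extremal decomposition results of \cite{KS24}. For $S=\Z$, solutions of \eqref{bl} away from strong coupling have recently been found by variational and dynamical methods in \cite{AM26}. The only proof of Theorem \ref{main} known to us is the original one.

\subsubsection*{The new proof: one explicit map on a compact set}

The proof in \cite{AHKM} nests two fixed point problems. With $x|_A$ frozen, the equation on $A^c$ is solved by the contraction principle. The solution is shown to depend continuously on $x|_A$ and is inserted in the equation on $A$. That equation is then solved by Brouwer's theorem, after inverting a branch of $r\mapsto r-r^d$. The hardest step is to show that the inner map contracts all the way up to the stated threshold. This is \cite[Lemma 5.7]{AHKM}, which is proved by a concavity analysis and a chain of polynomial inequalities, separately for $d=2$ and $d\geq3$.

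Two observations remove these steps. First, bounded subsets of $\ell^{d+1}(S)$ are relatively compact for pointwise convergence, and $x\mapsto Q*x^d$ is continuous on them in this topology. So all coordinates can be found at once, and an invariant convex set is enough. Second, on $A$ we divide \eqref{bl} by $x(i)$ and obtain, for $Q(0)=1$,
\[
x(i)^{d-1}=1-\sum_{j\neq i}\frac{Q(i-j)\,x(j)^d}{x(i)} .
\]
For the associated Markov chain, this says that the probability of staying at $i$ is one minus the probability of leaving $i$. Taking the $(d-1)$-th root gives an explicit map which keeps values near $1$, whereas $x\mapsto Q*x^d$ pushes them away from $1$. The two inequalities expressing the invariance of our set are linear in the size of $Q-\one_{\{0\}}$, and all estimates of the theorem follow from them.

From \cite{AHKM} we keep the splitting $Q=\one_{\{0\}}+q$, the choice of a cube on $A$ and a ball on $A^c$, the Young estimate on these sets (see also \cite{HK21}), and the use of Bernoulli's inequality in the final bounds. Compactness arguments are of course a familiar tool for related equations. Schauder's theorem is used in \cite{EHR13} for tree models with spins in $[0,1]$, and in \cite{HeKa21} for localized solutions of lattice equations.

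Section \ref{sec:def} fixes the notation, Section \ref{sec:main} states the theorem, and Section \ref{sec:proof} contains the complete proof.

\section{Definitions}\label{sec:def}

We use the setting of \cite{AHKM}; see \cite[Chapter 12]{Ge11} for background.

\subsection{Spins and Markov chains on the Cayley tree}

Fix an integer $d\geq2$ and let $(V,E)$ be the tree in which every vertex has $d+1$ neighbours. Let $S$ be a countable Abelian group with at least two elements. We give $S^V$ the product $\sigma$-algebra, and write $\sigma_v$ for the spin at $v\in V$ and $\sigma_W=(\sigma_v)_{v\in W}$ for $W\subset V$.

A probability measure $\mu$ on $S^V$ is \emph{homogeneous} if every automorphism of the tree preserves it. In this case
\[
\pi_\mu(i):=\mu(\sigma_v=i),\qquad P_\mu(i,j):=\mu(\sigma_w=j\mid\sigma_v=i)
\]
are the same for all pairs of neighbours $v,w$. We call $\mu$ a \emph{Markov chain} if, for all neighbours $v,w$, the conditional law of $\sigma_w$ given the spins at the vertices which are closer to $v$ than to $w$ depends only on $\sigma_v$.

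\subsection{Transfer operators and Gibbs measures}

We write $\|\cdot\|_p$ for the $\ell^p$-norm of a function on a subset of $S$, and $(f*g)(i):=\sum_j f(j)g(i-j)$. Powers and quotients of functions, and inequalities between functions, are understood pointwise.

A \emph{transfer operator} is an even function $Q:S\to(0,\infty)$ in $\ell^{\frac{d+1}{2}}(S)$. A probability measure $\mu$ on $S^V$ is a \emph{Gibbs measure} for $Q$ if, for every finite $\Lambda\subset V$, the conditional law of $\sigma_\Lambda$ given $\sigma_{\Lambda^c}$ is
\begin{equation}\label{spec}
\gamma_\Lambda(\omega_\Lambda\mid\omega_{\Lambda^c})=\frac{1}{Z_\Lambda(\omega_{\Lambda^c})}\prod_{\substack{\{v,w\}\in E\\ \{v,w\}\cap\Lambda\neq\emptyset}}Q(\omega_v-\omega_w),
\end{equation}
where $Z_\Lambda$ is the normalizing constant.

\section{Main result}\label{sec:main}

For an integer $n\geq1$, define $\rho=\rho(d,n)>0$ and $\eta(d,n)$ by
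\begin{equation}\label{rhoeta}
(d-1)\rho^{d+1}+dn\rho^{d-1}=n,\qquad \eta(d,n):=\frac{\rho-\rho^d}{(\rho^{d+1}+n)^{\frac{d}{d+1}}}.
\end{equation}

\begin{thm}[{\cite[Theorem 3.1]{AHKM}}]\label{main}
Let $d\geq2$ and $N\geq1$, and let $Q$ be a transfer operator with $Q(0)=1$ and
\[
\epsilon:=\|Q-\one_{\{0\}}\|_{\frac{d+1}{2}}\leq\eta(d,N).
\]
Let $A\subset S$ have $n$ elements, $1\leq n\leq N$, and write $\rho=\rho(d,n)$, $\eta=\eta(d,n)$. Then $Q$ has a homogeneous Markov-chain Gibbs measure $\mu$ for which $\pi_\mu$ and $\Delta(i):=P_\mu(i,i)$ satisfy
\begin{gather}
\|\pi_\mu|_{A^c}\|_1<\theta\min_A\pi_\mu,\qquad \theta:=\bigl(d^{\frac1{d-1}}\rho\bigr)^{d+1}\in(0,1),\label{conc}\\
\|\Delta|_{A^c}\|_{\frac{d+1}{d-1}}<\rho^{d-1}<\frac1d<\Delta|_A,\label{lazy}
\end{gather}
as well as
\begin{enumerate}[(i)]
\item $\|\Delta|_{A^c}\|_{\frac{d+1}{d-1}}\leq c_1\epsilon^{d-1}$;
\item $\Delta|_A>1-c_2\epsilon$;
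\item $\|\pi_\mu|_{A^c}\|_1\leq c_3\epsilon^{d+1}$;
\item $\pi_\mu|_A\geq\frac1n(1-c_5\epsilon)$ and $(1-c_4\epsilon)\,\pi_\mu|_A\leq\frac1n$;
\item $\pi_\mu(i)\geq\frac1n(1-c_6\epsilon)\bigl(\sum_{j\in A}Q(i-j)\bigr)^{d+1}$ for all $i\in A^c$.
\end{enumerate}
Here, with $b:=\frac1n(\rho/\eta)^{d+1}$,
\begin{align*}
c_1&:=(\rho/\eta)^{d-1}, & c_2&:=\bigl(d^{\frac d{d-1}}-d\bigr)(1+n)^{\frac d{d+1}}, & c_3&:=d^{\frac{d+1}{d-1}}\,b,\\
c_4&:=\tfrac{d+1}{d-1}\,c_2, & c_5&:=c_4+b, & c_6&:=d\,c_4+b.
\end{align*}
\end{thm}

By \eqref{conc}, each single value in $A$ is more likely than the whole of $A^c$. By \eqref{lazy}, $A$ is the set of values which the chain keeps with probability above $1/d$, so different sets give different measures.

\begin{rk}[\emph{Form of the statement}]
In \cite{AHKM} the upper bound in (iv) is written as $\pi_\mu|_A\leq(1-c_4\epsilon)^{-1}\frac1n$. This has to be read with the proviso $c_4\epsilon<1$, since otherwise the right-hand side is negative or undefined, and it is then equivalent to our form. Likewise, the assumption $|S|\geq2$ is implicit there: for the trivial group, (ii) would read $1>1$.
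\end{rk}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Besides H\"older's inequality, we use three classical facts.
\begin{itemize}
\item \emph{Young's inequality}, in the form $\|f*g\|_{d+1}\leq\|f\|_{\frac{d+1}2}\|g\|_{\frac{d+1}d}$.
\item \emph{Bernoulli's inequality}: $s^p\geq1-p(1-s)$ for $s\geq0$ and $p\geq1$.
\item \emph{The Schauder--Tychonoff theorem} \cite{T35}: a continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point. (Brouwer's theorem would suffice, see Remark \ref{brouwer}.)
\end{itemize}

\subsection{From boundary laws to Gibbs measures}

The following lemma is the easy half of Zachary's correspondence \cite{Z83}. We include the standard proof.

\begin{lemma}\label{chain}
Let $x\in\ell^{d+1}(S)$ be a positive solution of \eqref{bl} and set $M:=\|x\|_{d+1}^{d+1}$. Then $Q$ has a homogeneous Markov-chain Gibbs measure $\mu$ with
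\[
\pi_\mu(i)=\frac{x(i)^{d+1}}{M},\qquad P_\mu(i,j)=\frac{Q(i-j)\,x(j)^d}{x(i)}.
\]
\end{lemma}

\begin{proof}
The two formulas define a probability vector and, by \eqref{bl}, a stochastic matrix. Let $\mu$ be the law obtained by drawing the spin at a root from this vector and propagating outwards with this matrix. For a finite subtree $W$ containing the root,
\[
\mu(\sigma_W=\omega_W)=\frac1M\prod_{v\in W}x(\omega_v)^{d+1-\deg_W(v)}\prod_{\substack{\{v,w\}\in E\\ v,w\in W}}Q(\omega_v-\omega_w),
\]
where $\deg_W(v)$ is the number of neighbours of $v$ in $W$. The root does not appear in this expression, so $\mu$ is independent of the root and homogeneous. Placing the root at $v$ gives the Markov property for the pair $v,w$. If $W$ contains a finite set $\Lambda$ and all its neighbours, then the exponents of $x$ vanish on $\Lambda$. Hence $Z_\Lambda$ is finite and the law of $\sigma_\Lambda$ given $\sigma_{W\setminus\Lambda}$ is \eqref{spec}. Letting $W\uparrow V$ shows that $\mu$ is a Gibbs measure.
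\end{proof}

\subsection{Solving the boundary law equation}

Set $\lambda:=d^{-\frac1{d-1}}<1$. By \eqref{rhoeta} we have $d\rho^{d-1}<1$, that is, $\rho<\lambda$. Since $r-r^d$ is strictly increasing on $[0,\lambda]$,
\begin{equation}\label{gap}
0<\rho-\rho^d<\lambda-\lambda^d=\lambda\bigl(1-\tfrac1d\bigr).
\end{equation}
The derivative of $(r-r^d)(r^{d+1}+n)^{-\frac d{d+1}}$ has the sign of $n-dnr^{d-1}-(d-1)r^{d+1}$, so
\begin{equation}\label{max}
\eta(d,n)=\max_{0\leq r\leq1}\frac{r-r^d}{(r^{d+1}+n)^{\frac d{d+1}}}.
\end{equation}
In particular $\eta(d,N)\leq\eta(d,n)<1$. Under the assumptions of Theorem \ref{main} we therefore have $\epsilon<1$ and
\[
t:=\epsilon/\eta\in(0,1].
\]

\begin{pro}\label{existence}
Under the assumptions of Theorem \ref{main}, equation \eqref{bl} has a solution $x:S\to(0,1)$ with
\begin{equation}\label{two}
\|x|_{A^c}\|_{d+1}<t\rho,\qquad x^{d-1}|_A>1-t\bigl(1-\tfrac1d\bigr).
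\end{equation}
\end{pro}

\begin{proof}
Give $\R^S$ the topology of pointwise convergence. The set
\[
K:=\bigl\{x\in[0,1]^S \bigm| x|_A\geq\lambda,\ \|x|_{A^c}\|_{d+1}\leq t\rho\bigr\}
\]
is convex and contains $\one_A$. It is closed in $[0,1]^S$ by Fatou's lemma, hence compact. Put $q:=Q-\one_{\{0\}}\geq0$ and define, for $x\in K$,
\[
T(x):=\begin{cases}
\Bigl(1-\dfrac{q*x^d}{x}\Bigr)^{\frac1{d-1}} & \text{on }A,\\[2ex]
x^d+q*x^d & \text{on }A^c.
\end{cases}
\]

\emph{$T$ is well defined and maps $K$ to itself.} For $x\in K$, Young's inequality and the definition of $\eta$ give
\begin{equation}\label{young}
\|q*x^d\|_{d+1}\leq\epsilon\,\|x\|_{d+1}^d\leq\epsilon\,(\rho^{d+1}+n)^{\frac d{d+1}}=t(\rho-\rho^d).
\end{equation}
This also bounds each value of $q*x^d$, so by \eqref{gap}
\begin{equation}\label{onA}
0\leq\frac{q*x^d}{x}\leq\frac{t(\rho-\rho^d)}{\lambda}<t\bigl(1-\tfrac1d\bigr)\qquad\text{on }A.
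\end{equation}
As $t\leq1$, we get $\lambda<T(x)\leq1$ on $A$. On $A^c$ we have $x^d\leq(t\rho)^{d-1}x$, so
\begin{equation}\label{offA}
\|T(x)|_{A^c}\|_{d+1}\leq(t\rho)^d+t(\rho-\rho^d)\leq t\rho.
\end{equation}
In particular $0\leq T(x)<1$ on $A^c$. Thus $T(x)\in K$.

\emph{$T$ is continuous.} It is enough to show that $x\mapsto(q*x^d)(i)$ is continuous on $K$ for each $i\in S$. For a finite set $F\subset S$, H\"older's inequality gives
\[
\sum_{j\notin F}q(j)\,x(i-j)^d\leq\|q|_{F^c}\|_{d+1}\,(1+n)^{\frac d{d+1}},
\]
and the right-hand side tends to $0$ as $F\uparrow S$, because $q\in\ell^{\frac{d+1}2}(S)\subset\ell^{d+1}(S)$. So $(q*x^d)(i)$ is a uniform limit on $K$ of polynomials in finitely many coordinates.

\emph{The fixed point.} By the Schauder--Tychonoff theorem there is $x\in K$ with $T(x)=x$. Both on $A$ and on $A^c$ this means $x=x^d+q*x^d$, which is \eqref{bl}. Since $Q>0$ and $x|_A>0$, we have $x=Q*x^d>0$ everywhere. Then $x-x^d=q*x^d>0$, so $x<1$. Consequently the second inequality in \eqref{young} is strict, and so is the first one in \eqref{offA}. The bounds \eqref{two} now follow from \eqref{offA} and \eqref{onA}.
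\end{proof}

\subsection{The estimates}

Let $x$ be given by Proposition \ref{existence} and $\mu$ by Lemma \ref{chain}. Then
\[
\Delta=x^{d-1},\qquad \pi_\mu=x^{d+1}/M.
\]
Set $m:=\min_A x^{d+1}$. By \eqref{two} and $t\leq 1$ we have $\lambda^{d+1}<m<1$.

\medskip
\emph{Proof of \eqref{lazy} and (i).} The bounds \eqref{two} say that
\[
\|\Delta|_{A^c}\|_{\frac{d+1}{d-1}}<(t\rho)^{d-1}=c_1\epsilon^{d-1},\qquad \Delta|_A>1-t\bigl(1-\tfrac1d\bigr).
\]
Both claims follow, since $t\leq1$ and $\rho^{d-1}<\frac1d$.

\medskip
\emph{Proof of (ii).} Bernoulli's inequality gives $(1-\frac1d)^{d-1}\geq\frac1d$. Hence $\lambda\leq1-\frac1d$, or equivalently $\frac1\lambda\leq\frac d\lambda-d=d^{\frac d{d-1}}-d$. Taking $r=\lambda$ in \eqref{max} gives $\eta\geq\lambda(1-\frac1d)(1+n)^{-\frac d{d+1}}$. Therefore
\[
1-\Delta|_A<\frac\epsilon\eta\Bigl(1-\frac1d\Bigr)\leq\frac\epsilon\lambda\,(1+n)^{\frac d{d+1}}\leq c_2\epsilon.
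\]

\medskip
\emph{Proof of \eqref{conc} and (iii).} We have $\theta=(\rho/\lambda)^{d+1}\in(0,1)$ and
\[
\frac{\|\pi_\mu|_{A^c}\|_1}{\min_A\pi_\mu}=\frac{\|x|_{A^c}\|_{d+1}^{d+1}}{m}<\theta\,t^{d+1}.
\]
This gives \eqref{conc}. It also gives (iii), because $\min_A\pi_\mu\leq\frac1n$ and $\frac1n\theta t^{d+1}=c_3\epsilon^{d+1}$.

\medskip
\emph{Proof of (iv) and (v).} By Bernoulli's inequality and (ii),
\[
m=\bigl(\min_A\Delta\bigr)^{\frac{d+1}{d-1}}\geq1-c_4\epsilon.
\]
By \eqref{two} and $\epsilon<1$,
\[
nm\leq M\leq n+(t\rho)^{d+1}=n(1+b\epsilon^{d+1})\leq n(1+b\epsilon).
\]
Hence $(1-c_4\epsilon)\,\pi_\mu|_A\leq m/M\leq\frac1n$, which is the upper bound in (iv). Moreover, for $k\geq1$,
\begin{equation}\label{lower}
\frac{n\,m^k}{M}\geq\frac{m^k}{1+b\epsilon}\geq m^k-b\epsilon\geq1-(kc_4+b)\epsilon,
\end{equation}
where the last step is Bernoulli's inequality again. Since $\pi_\mu|_A\geq m/M$, the case $k=1$ is the lower bound in (iv). Finally, keeping only the terms with $j\in A$ in $x(i)=\sum_jQ(i-j)x(j)^d$, we find
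\[
\pi_\mu(i)=\frac{x(i)^{d+1}}M\geq\frac{m^d}{M}\Bigl(\sum_{j\in A}Q(i-j)\Bigr)^{d+1},
\]
so (v) follows from \eqref{lower} with $k=d$. Theorem \ref{main} is proved. \qed

\begin{rk}[\emph{Brouwer's theorem suffices}]\label{brouwer}
Choose finite sets $S_k\uparrow S$ containing $A$. The map $x\mapsto\one_{S_k}T(x)$ sends the finite-dimensional compact convex set $\{x\in K\mid x=0\text{ outside }S_k\}$ continuously to itself, so it has a fixed point $x_k$ by Brouwer's theorem. A subsequence of $(x_k)$ converges pointwise to some $x\in K$, and $T(x)=x$ by the continuity of $T$.
\end{rk}

\begin{rk}[\emph{Uniqueness}]
Theorem \ref{main} makes no uniqueness claim, and the proof above provides none. Uniqueness for $|A|=1$, and local uniqueness under a stronger coupling condition, are discussed separately in \cite[Remark 3.3]{AHKM}.
\end{rk}

\end{document}
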